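# The repetition threshold conjecture for rich words is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořáková and Pelantová conjectured a formula for the repetition threshold RT(d) of rich words over d letters, and it has been proved for d = 2, 3, 4. We show that it fails for d = 5 and for every d ≥ 7. We also prove that 6^{−d} ≤ RT(d) − 2 ≤ C·2.03^{−d}. Thus RT(d) tends to 2 exponentially fast, and exponentially faster than conjectured. No proof relies on a computer search.

## 1. Introduction

A word of length $n$ has at most $n$ distinct nonempty palindromic factors [4]. It is *rich* if it has exactly $n$, and an infinite word is rich if all its factors are. The *critical exponent* $\operatorname{ce}(w)$ is the supremum of length/period over the factors of $w$. Vesti [10] asked for the value of
$$\mathrm{RT}(d)=\inf\{\operatorname{ce}(w): w \text{ is an infinite rich word over } d\text{ letters}\}.$$

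Let $\Lambda_d\in(2,3)$ be the root of $x^{d-1}(x-2)=1$, and put
$$\tau_d=1+\frac1{3-\Lambda_d}=2+\frac1{\Lambda_d^{\,d-1}-1}.$$
This is the asymptotic critical exponent of the rich word $\mathbf u_{2d-1}$ of Dvořáková, Klouda and Pelantová [5]. Note that $\tau_d-2\sim 2^{1-d}$.

**Conjecture** (Dvořáková and Pelantová [7]). $\mathrm{RT}(d)=\tau_d$ for all $d\ge2$.

### Previous results

The conjecture has been proved in three cases:

- $d=2$, by Currie, Mol and Rampersad [3], using a word of Baranwal and Shallit [1];
- $d=3$, by Currie, Mol and Peltomäki [2];
- $d=4$, by Dvořáková, Mol and Pelantová [6], who also proposed a stronger structural conjecture [6, Conjecture 1.4].

For general $d$, the known lower bound was $\mathrm{RT}(d)\ge2$, due to Pelantová and Starosta [9]. The known upper bound was $\mathrm{RT}(k+2^k)\le\tau_{k+1}$ [7], which gives $\mathrm{RT}(d)\le 2+O(1/d)$. Even the inequality $\mathrm{RT}(d)\le\tau_d$ was open for every $d\ge5$.

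### New results

Put $N_d=2^{d-1}+(d-3)/2$.

**Theorem 1.** For $d=5$ and for every $d\ge7$,
$$\mathrm{RT}(d)\le 2+1/N_d<\tau_d .$$
In particular, $\mathrm{RT}(5)\le 35/17=2.0588\ldots<2.0592\ldots=\tau_5$.

So both conjectures fail for all these $d$. The conjectured rate of convergence is also wrong.

**Theorem 2.** There is a constant $C$ such that, for all $d\ge2$,
$$2+6^{-d}\le \mathrm{RT}(d)\le 2+C\cdot 2.03^{-d}.$$

**Theorem 3.** $\mathrm{RT}(6)\le\tau_6$. Hence $\mathrm{RT}(d)\le\tau_d$ for every $d\ge2$.

The only case of the conjecture left undecided is $d=6$. We do not determine the exact value of $\mathrm{RT}(d)$ for any $d\ge5$.

The five-letter counterexample is easy to write down. Let $\sigma$ exchange $0\leftrightarrow2$ and $1\leftrightarrow3$ and fix $4$. Define
$$Y_1=0,\quad Y_2=010,\quad Y_3=01011010,\quad Y_4=Y_3Y_3,\quad Y_5=Y_4\,4\,Y_4,\quad Y_6=Y_5\,44\,Y_5,$$
$$Y_{n+1}=Y_n\,44\,\sigma(Y_{n-5})\,44\,Y_n\qquad(n\ge6).$$
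Then $\lim Y_n$ is rich and has critical exponent $35/17$.

Our main tool, Theorem 6, extends a suitable finite word to an infinite rich word with a controlled critical exponent. The word has two halves, and each grows by inserting palindromes from the other. The quaternary word $\pi_1(\mathbf u_7)$ of [6] has this shape, with each possible palindromic centre $a$ or $aa$ serving one half. Our gain comes from making some centres serve both halves.

## 2. Reflections

Write $\widetilde U$ for the reversal of $U$. We place words on the real line, each letter occupying a unit interval. An occurrence of a factor is then an interval and has a centre.

We use the following standard facts [4, 8].

- Appending a letter creates at most one new palindrome.
- Factors and reversals of rich words are rich.
- In a rich word, a factor that begins and ends with consecutive occurrences of a palindrome is itself a palindrome.

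An *overlap* with period $p$ and *excess* $x\ge1$ is a word of length $2p+x$ with period $p$. Thus $\operatorname{ce}(w)\le2+1/N$ means that $p\ge Nx$ for every overlap in $w$. Two immediate observations will be used often.

**(O)** In an overlap with period $p$, every occurrence of a factor of length at most 2 is repeated at distance $p$, to the left or to the right.

**(F)** The first occurrence of a palindrome cannot lie inside a palindrome whose centre is strictly further left.

A *core* is a word $a$ or $aa$, where $a$ is a letter. The core of a nonempty palindrome is its central factor of length 1 or 2. The *cores in* a word are the cores that occur in it, ordered by the centres of their first occurrences.

**Lemma 4 (reflection).** Let $S=UaQ$, where $a$ is a letter and $Q$ is a possibly empty palindrome. Suppose that $K=aQa$ does not occur in $S$. Let $S'=SV$, where $V$ is a nonempty prefix of $a\widetilde U$. Call the occurrence of $K$ ending at the first letter of $V$ the *pivot*.

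1. Every occurrence of a factor in $S'$ lies in $S$, or contains the pivot, or is the mirror image of an occurrence in the suffix $\widetilde VQ$ of $S$.
2. $K$ occurs only once in $S'$. The palindromes of $S'$ that do not occur in $S$ are exactly the central factors of $\widetilde VQV$ containing the pivot. If $S$ is rich, so is $S'$.

*Proof.* An occurrence that ends in $V$ and does not contain the pivot lies in $QV$. This gives (1), and hence the uniqueness of $K$. By (1), a new palindrome contains the pivot, and by uniqueness it is centred at the pivot. There are $|V|$ such palindromes. ∎

We also apply this lemma leftwards.

A *fresh reflection* of a nonempty word $U$ is one of the following:

- $Uz\widetilde U$, where $z$ is a new letter;
- $U\widetilde U$, where $U$ ends in $z$ and $zz$ does not occur in $U$.

Its central core occurs only once. By Lemma 4 and (O), fresh reflections preserve richness and overlap-freeness.

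For a core $T$ in $U$, let $Q_T(U)$ be the longest palindrome in $U$ centred at the first occurrence of $T$. If this occurrence of $Q_T(U)$ is preceded by a letter $a$, form the word $aQ_T(U)a$. Let $\mathcal K(U)$ be the set of words so formed. Call $U$ *admissible* if it is rich, overlap-free, and contains no word of $\mathcal K(U)$.

**Lemma 5.** Prefixes and fresh reflections of admissible words are admissible, and a fresh reflection leaves the existing palindromes $Q_T$ unchanged. If $B$ is an admissible palindrome and $z$ is a new letter, then
$$B^+=BzBzzBzB$$
is admissible. Its palindromes $Q_T$ are those of $B$, followed by $BzB$ and $B^+$.

*Proof.* If passing to a prefix shortens $Q_T$, the shortened palindrome $Q$ is a suffix of that prefix. An occurrence of $aQa$ would then give an earlier occurrence of $T$.

In a fresh reflection, $Q_T$ could grow only if it were a suffix of $U$ preceded by $z$. This would put the new core $z$ or $zz$ in $U$. The palindrome belonging to the new core is the whole word, so $\mathcal K$ is unchanged. Every new palindrome has the new core, so none belongs to $\mathcal K$.

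Finally, appending $z$ to $BzB$ creates the palindrome $zBz$, changes no $Q_T$, and creates no overlap by (O). So $BzBz$ is admissible, and $B^+$ is a fresh reflection of it. ∎

## 3. From a finite seed to an infinite word

Let $\sigma$ be an involution of the alphabet, applied to words letter by letter. Let $W$ be a rich word with $\sigma(\widetilde W)=W$, placed with its centre at $0$.

Let $k\ge1$, and let $T_1,\dots,T_{k+1}$ be distinct cores in $W$, where $T_1$ is the first letter of $W$. Mark the second occurrence of $T_1$ and the first occurrence of every other $T_j$. Let $c_j$ be the centre of the marked occurrence. Let $Q_j$, occupying $[s_j,t_j]$, be the longest palindrome in $W$ with centre $c_j$.

We call $W$ a *seed of order $k$* if the following conditions hold.

- **(S1)** $c_1<\dots<c_{k+1}$.
- **(S2)** $Q_1=T_1$, and $Q_{k+1}$ is the suffix of $W$ starting at $-t_1$.
- **(S3)** Each $Q_j$ is preceded by a letter $a_j$. The $2k+2$ words $K_j=a_jQ_ja_j$ and $\sigma(K_j)$ are distinct, and none occurs in $W$.

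Since $K_j$ has core $T_j$, distinctness needs checking only for pairs $K_i,\sigma(K_j)$ with $T_i=\sigma(T_j)$.

Put $e_j=|Q_j|$. Extend these data to all $j\ge1$ by
$$c_{j+k+1}=2c_{j+k}+c_j,\qquad p_j=2(c_{j+k}+c_j),\qquad e_{j+k}=p_j+e_j. \tag{1}$$
By (S2) this agrees with the given value of $e_{k+1}$, and $p_1$ is the distance between the first two occurrences of $T_1$. From (1),
$$p_{j+1}=2p_j+2(c_{j+1}-c_j),\qquad 2(c_{j+k+1}-c_{j+k})=p_j. \tag{2}$$
By induction, $(c_j)$ is increasing and $p_{j+1}>2p_j>0$.

**Theorem 6.** Let $W$ be a seed of order $k$, and let $N>0$. Suppose that $\operatorname{ce}(W)\le2+1/N$ and that
$$p_j\ge Ne_j\quad\text{for all } j\ge1. \tag{3}$$
Then $W$ extends to a two-sided infinite rich word $Z$ over the same alphabet with $\operatorname{ce}(Z)\le2+1/N$. If $N+1\le2^k$, it suffices to check (3) for $j\le k$.

*Proof.* The last assertion follows by induction, since
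$$Ne_{j+k}\le(N+1)p_j\le2^kp_j\le p_{j+k}.$$

**Step 1: construction.** Starting from $W_{k+1}=W$, we build nested rich words $W_n=\sigma(\widetilde W_n)$ occupying $[-t_n,t_n]$.

For $i\le n$, the word $W_n$ will contain a palindrome $Q_i$ on $[s_i,t_i]$, with centre $c_i$, length $e_i$, preceding letter $a_i$, and a distinguished central factor $T_i$. We will have $t_1<\dots<t_n$, and $s_i=-t_{i-k}$ for $i>k$. With $K_i=a_iQ_ia_i$, we maintain three properties.

- **(A)** The words $K_i,\sigma(K_i)$ for $n-k\le i\le n$ are distinct and do not occur in $W_n$.
- **(B)** For $n-k<i\le n$, the word $T_i$ does not occur in $[-t_n,t_{i-1}]$ and occurs exactly once in $[-t_n,t_i]$.
- **(C)** $T_{n-k}$ occurs exactly twice in $[-t_n,t_{n-k}]$.

For $n=k+1$, (A) is (S3) and (C) follows from (S2). By (S1) and (F), the first occurrence of $T_i$ ends after $t_{i-1}$, so $t_{i-1}<t_i$. A second occurrence ending by $t_i$ would lie in $Q_i$, and its mirror image would precede the first. This proves (B).

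Given $W_n$, put $j=n-k$. Since $s_n=-t_j$ and $e_j<e_n$, symmetry shows that $Q_n$ begins with $\sigma(Q_ja_j)$. Hence $W_n$ ends with $\sigma(a_jQ_j)$. This final copy of $\sigma(Q_j)$ has centre $2c_n+c_j=c_{n+1}$.

Apply Lemma 4 with pivot $\sigma(K_j)$, stopping when the new palindrome has left end $-t_{j+1}$. This is possible because $-t_n\le-t_{j+1}<s_n$. Call this palindrome $Q_{n+1}$, and put $T_{n+1}=\sigma(K_j)$. Its length is
$$2(c_{n+1}+t_{j+1})=p_{j+1}+e_{j+1}=e_{n+1}.$$

Every word in (A) has the form $aQa$ with $Q$ a factor of $W_n$. Such a word has $\sigma(K_j)$ as a central factor only if it equals $\sigma(K_j)$. So all the other words in (A) remain absent. In particular, we may perform the symmetric reflection at the left end, with pivot $K_j$. The result is the rich word $W_{n+1}$.

By the same argument, $K_i$ and $\sigma(K_i)$ are absent from $W_{n+1}$ for $j<i\le n$. The words $K_{n+1}$ and $\sigma(K_{n+1})$ are also absent: they do not occur in $W_n$, and they are longer than all the new palindromes. They differ from each other because $K_j\ne\sigma(K_j)$. They differ from the earlier words because neither $Q_{n+1}$ nor $\sigma(Q_{n+1})$ occurs in $W_n$. This proves (A).

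Let $j<i\le n+1$. The word $T_i$ does not contain $K_j$. By Lemma 4(1), each occurrence of $T_i$ created by the left reflection mirrors one in $[-t_n,t_{j+1}]$. There is none to mirror if $i>j+1$. Together with Lemma 4(2), this proves (B).

If $i=j+1$, there is only one occurrence to mirror, so $T_{j+1}$ occurs at most twice in $[-t_{n+1},t_{j+1}]$. This interval carries the palindrome $\sigma(Q_{n+1})$, which has $Q_{j+1}$ as a proper suffix, hence also as a proper prefix. This proves (C).

Let $Z$ be the limit of the $W_n$. It is rich. The two occurrences in (C) are at distance $e_{j+k}-e_j=p_j$. Therefore, for every $j$,
$$\text{the nearest occurrence of $T_j$ to the left of the one centred at $c_j$ is at distance } p_j. \tag{4}$$

**Step 2: central factors recur only far away.** We claim that if a nonempty central factor $F$ of $Q_i$ also occurs $p>0$ places further left in $Z$, then $p\ge N|F|$.

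We use induction on $i$. If $|F|\ge|T_i|$, then (4) and (3) give $p\ge p_i\ge Ne_i\ge N|F|$. This covers all $i\le k+1$, since then $T_i$ is the core of $Q_i$.

Otherwise write $i=n+1$ and $j=n-k$. Now $F$ is a central factor of the suffix $\sigma(Q_j)$ of $Q_n$. If $p\ge p_j$, then $p\ge Ne_j\ge N|F|$. If $p<p_j=e_n-e_j$, both occurrences of $F$ lie in $Q_n$. Mirror them in $c_n$, and then apply the symmetry of $Z$ about $0$. We obtain the central factor $\sigma(F)$ of $Q_j$, together with a copy $p$ places to its left. The induction hypothesis applies.

**Step 3: overlaps.** Let $Y$ be an overlap in $Z$ with period $p$ and excess $x$. We may replace $Y$ by its reversal or by its image under $\sigma$. If some such version occurs in $W$, then $p\ge Nx$ by hypothesis.

Otherwise take the least $n$ such that some version occurs in $W_{n+1}$. By Lemma 4(1) and symmetry, we may assume that $Y$ occurs in $W_{n+1}$ and contains the pivot $T_{n+1}$.

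Let this occurrence be $[c_{n+1}-\alpha,\,c_{n+1}+\beta]$. Put $r=\max(\alpha,\beta)-p$, so that $r\ge x/2$. The central factor $F$ of $Q_{n+1}$ of length $\min(2r,|T_{n+1}|)$ lies in $Y$ and is repeated in $Y$ at distance $p$. By (B), $T_{n+1}$ occurs only once in $W_{n+1}$. Hence $|F|=2r\ge x$.

If the second copy of $F$ is on the right, it lies in $Q_{n+1}$ and can be mirrored to the left. Step 2 now gives $p\ge N|F|\ge Nx$. ∎

## 4. Odd alphabets

We first check the strict inequality in Theorem 1. Put $r=d-1$ and $M=N_d+1=2^r+r/2$. If $\Lambda_d^{\,r}\ge M$, then $\Lambda_d\le2+1/M$, and so
$$\Lambda_d^{\,r}\le2^r\Bigl(1+\frac1{2M}\Bigr)^r<\frac{2^r}{1-r/(2M)}=M.$$
This is a contradiction. Hence $\Lambda_d^{\,d-1}-1<N_d$, that is, $2+1/N_d<\tau_d$.

**Lemma 7.** Let $B$ be an admissible palindrome with $b$ letters and $m$ cores, whose central core occurs only once. Let $\sigma$ exchange the alphabet of $B$ with a disjoint copy. Take $h\ge1$ further letters $w_1,\dots,w_h$, with $\sigma(w_i)=w_{h+1-i}$. Then
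$$W=w_1\,\sigma(B)\,w_1w_1\,w_2w_2\cdots w_hw_h\,B\,w_h$$
is an overlap-free seed of order $k=2h+m-1$ on $2b+h$ letters, and $p_1=|B|+1$.

The numbers $e_1,\dots,e_{2h}$ are $1,2,\dots,1,2$. For $i<m$, we have $e_{2h+i}=|Q_T(B)|$, where $T$ is the $i$-th core in $B$.

*Proof.* The word $W$ contains the palindromes of $B$ and of $\sigma(B)$, the words $w_i$ and $w_iw_i$, and the words $w_1\sigma(B)w_1$ and $w_hBw_h$. These number $|W|$, so $W$ is rich. Every factor of length 2 containing some $w_i$ occurs once, so $W$ is overlap-free by (O).

Use the cores $w_1,w_1w_1,\dots,w_h,w_hw_h$, followed by the cores in $B$. The last of these is the central core of $B$, and its palindrome is $w_hBw_h$. This gives (S1), (S2) and the stated lengths.

For (S3), let $y$ and $y'$ be the letters before and after $w_iw_i$. The words to consider with core $w_i$ or $w_iw_i$ are
$$yw_iy,\qquad yw_iw_iy,\qquad y'w_iy',\qquad y'w_iw_iy'.$$
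They are absent, and they are distinct because $y\ne y'$.

Each remaining $K_j$ belongs to $\mathcal K(B)$, or equals $w_hQw_h$ for a proper palindromic prefix $Q$ of $B$, or equals $w_hw_hBw_hw_h$. All of these are absent, and by symmetry so are their images under $\sigma$. ∎

**Proof of Theorem 1 for odd $d$.** Write $d=2b+1$ with $b\ge2$. The word $0101$ is admissible, and two fresh reflections give
$$B_2=0101\,1010\,0101\,1010.$$
(Up to renaming letters, this palindrome appears in the projection $\pi_3$ of [6].) Put $B_{b+1}=B_b^+$. Then $B_b$ is admissible, has $b$ letters and $2b$ cores, and satisfies $|B_b|+1\ge17\cdot4^{b-2}$.

The lengths of its palindromes $Q_T$ begin $1,3,8,16$. Each later length is at most twice the previous one plus 2. So the $i$-th length is at most $2^{i+1}-2$.

Apply Lemma 7 with $h=1$. The seed has $d$ letters and order $k=d$. For $j\le k$,
$$e_j\le2^{j-1},\qquad p_j\ge2^{j-1}p_1,\qquad p_1\ge2^{d-1}+2^{d-5}\ge N_d.$$
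Since $N_d+1\le2^d$, Theorem 6 applies with $N=N_d$. ∎

For $d=5$, the word $Y_i$ of the introduction is the palindrome of $Z$ that starts at the first letter of $B_2$ and has centre $c_{i+2}$. The exponent $35/17$ is attained by $4\,Y_4\,4\,Y_4\,4$.

## 5. Even alphabets of size at least eight

Define
$$U=0123210123212323,\qquad V=3232123210123212323,\qquad H=0\,U\,\widetilde U\,U\,V\,3232.$$
Number the letters of $H$ from 1 to 72. The six displayed blocks end at positions $1,17,33,49,68,72$.

**Lemma 8.** The word $H$ is admissible. The cores in $H$ are $0,00,1,2,3,33$, and their palindromes $Q_T(H)$ are
$$0,\quad 00,\quad 1,\quad 2,\quad 0123210,\quad 0U\widetilde U0.$$

*Proof.* Starting from the rich word $00123$, we obtain $H$ by the following applications of Lemma 4.

| Pivot | Positions added |
|---|---|
| 232 | 6–8 |
| 101 | 9–13 |
| 212 | 14–16 |
| 323 | 17 |
| 33 | 18–34 |
| 1001 | 35–64 |
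| 2123210123212 | 65–72 |

So $H$ is rich. The palindromes $Q_T(H)$ are read off directly. They give $\mathcal K(H)=\{010,\,121,\,001232100\}$, and none of these words occurs in $H$.

The factor $00$ starts only at positions 1 and 33. The factor $33$ starts only at positions 17, 49 and 68. By (O), an overlap containing either has period 32 or 19, since period 51 is too long. The corresponding maximal periodic factors occupy positions 1–64 and 35–72. Each has length exactly twice its period.

Any other overlap lies in $U$, $\widetilde U$, $V$ or $3232$. The word $V$ has a single $0$, so by (O) it suffices to examine $U$.

- An overlap in $U$ containing $0$ has period 6, but the maximal such periodic factor is $(012321)^2$.
- An overlap containing $1$ but not $0$ has period 4, but the longest such periodic factor is $(1232)^2$.
- The factors over $\{2,3\}$ have length at most 4.

So $H$ is overlap-free. ∎

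**Proof of Theorem 1 for even $d\ge8$.** Write $d=2b$. Put $C_4=H\widetilde H$, a fresh reflection with core $22$, and put $C_{i+1}=C_i^+$.

The word $C=C_b$ is an admissible palindrome on $b$ letters. It contains every core over its alphabet except $11$. It begins with $D2$, where
$$D=001232101.$$
Let $\sigma$ exchange the alphabet of $C$ with a disjoint copy. Put $P=D\widetilde D$ and
$$W=0\;\sigma(C)\;P\;\sigma(P)\;C\;\sigma(0).$$

*The word $W$ is rich.* The prefix $0\sigma(C)0$ is rich. Each further letter of $D$ adds a new palindrome of $D$. The next two groups of 18 letters are added by reflections with pivots $11$ and $\sigma(11)$. They bring us to the end of the prefix $D$ of $C$.

Each remaining letter of $C$ adds a palindrome of $C$ that does not occur in $D$. This palindrome does not occur in $P$ either, because it avoids $11$. The last letter of $W$ adds $\sigma(0)C\sigma(0)$.

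*The word $W$ is overlap-free.* The central cores of $\sigma(C)$, $P$, $\sigma(P)$ and $C$ have length 2, and each occurs once in $W$. By (O), an overlap lies in one of the five pieces obtained by cutting at these four centres. Each piece switches between the two alphabets exactly once. By (O) again, the overlap is a factor of $C$ or $\sigma(C)$, which is impossible.

*The word $W$ is a seed of order $d$.* Use the $d+1$ cores
$$0,\ 00,\ 1,\ 2,\ 3,\ 11,\ \sigma(11),\ 33,\ 22,\ \dots,$$
where the list continues through the remaining cores in $C$. Conditions (S1) and (S2) hold, with $Q_{d+1}=\sigma(0)C\sigma(0)$. The word $K_{d+1}$ is absent because its core occurs only once.

For $j\le d$ with $j\ne6,7$, we have $Q_j=Q_{T_j}(C)$. Then $K_j$ either belongs to $\mathcal K(C)$ or equals $\sigma(0)Q_j\sigma(0)$ with $Q_j\ne P,C$. In both cases it is absent from $W$.

The palindrome $Q_6=\sigma(\widetilde D)P\sigma(D)$ is preceded by $\sigma(2)$ and followed by $\sigma(1)$. Also $Q_7=\sigma(Q_6)$. Therefore
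$$K_6=\sigma(2)\,Q_6\,\sigma(2),\qquad \sigma(K_7)=\sigma(1)\,Q_6\,\sigma(1).$$
These words are distinct, and they are absent because $11$ occurs only once. This proves (S3).

*The inequalities.* We have $p_1=|C|+1\ge145\cdot2^{d-8}\ge N_d$, and
$$(e_1,\dots,e_8)=(1,2,1,1,7,36,36,34).$$
If $d>8$, then $e_9=144$ and $e_{j+1}\le2e_j+2$ for $9\le j<d$. Thus $e_j\le2^{j-1}$, and hence $p_j\ge N_de_j$, for every $j\le d$ except possibly $j=6$.

Measured from the start of $P$, the first six centres are $\frac12,1,\frac52,\frac72,\frac92,9$. By (2), $p_6=32p_1+61$. Hence, for $d\ge8$,
$$\frac{p_6}{e_6}\ge2^{d-1}+\frac{2^{d-3}+61}{36}\ge2^{d-1}+\frac{d-3}2=N_d.$$
Theorem 6 applies with $N=N_d$. This completes the proof of Theorem 1. ∎

## 6. Six letters

**Proof of Theorem 3.** Take $B_3$ from Section 4, and let $\sigma$ exchange its alphabet with a disjoint copy. Put
$$W=0\,\sigma(B_3)\,B_3\,\sigma(0).$$
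This word is rich by the palindrome count used in Lemma 7. It is overlap-free by (O), applied first to $\sigma(0)0$ and then, within each half, to $0\sigma(0)$.

Use the six cores in $B_3$. For $j\le5$, the word $K_j$ is $\sigma(0)Q\sigma(0)$ for a proper palindromic prefix $Q$ of $B_3$, so it is absent. The word $K_6$ is absent because its core occurs only once. Thus $W$ is a seed of order 5. By (1) and (2),
$$(e_1,\dots,e_6)=(1,3,8,16,33,70),\qquad(p_1,\dots,p_6)=(69,140,285,578,1173,2381),$$
$$e_{j+5}=p_j+e_j,\qquad p_{j+6}=2p_{j+5}+p_j .$$
Let $\Lambda=\Lambda_6=2.0290743\ldots$ and $N=\Lambda^5-1=33.39\ldots$. We must show that $\delta_j=p_j-Ne_j$ is nonnegative for all $j$.

Put $\eta_j=p_{j+1}-\Lambda p_j$. Direct calculation gives $|\eta_j|<0.93$ for $j\le5$. Dividing $x^6-2x^5-1$ by $x-\Lambda$ gives
$$\eta_{j+5}=-(\Lambda-2)(\eta_{j+4}+\Lambda\eta_{j+3}+\dots+\Lambda^4\eta_j).$$
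The absolute values of the coefficients sum to $(3-\Lambda)/(\Lambda-1)<1$. So $|\eta_j|<0.93$ for all $j$.

Put $\kappa_j=e_{j+1}-3e_j+p_{j+1}-2p_j$. Then $\kappa_{j+5}=\kappa_j$, and the first five values are $2,4,0,2,6$. Hence $\sum_{i\ge0}3^{-i-1}\kappa_{j+i}>0.48$ for every $j$.

Since $\Lambda=2+1/(N+1)$, we have $3\delta_j-\delta_{j+1}=N\kappa_j-(N+1)\eta_j$. As $\delta_j=O(\Lambda^j)$ and $\Lambda<3$,
$$\delta_j=\sum_{i\ge0}3^{-i-1}\bigl(N\kappa_{j+i}-(N+1)\eta_{j+i}\bigr)>0.48N-0.465(N+1)>0.$$
Theorem 6 gives $\mathrm{RT}(6)\le2+1/N=\tau_6$. ∎

## 7. The upper bound in Theorem 2

We apply Lemma 7 to admissible words whose length grows by a factor greater than 4 for each new letter. The following step adapts Vesti's construction of long square-free rich words [10].

**Lemma 9.** Let $U=GMR$ be admissible, where the displayed factor $M$ is $Q_x(U)$ for a core $x$, and $G,R$ are nonempty. Let $E$ be a prefix of $G$ such that no word of $\mathcal K(\widetilde E)$ occurs in $U$.

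Let $P$ be a fresh reflection of $U$, with central core $y$. Let $P^-$ be $P$ without its suffix $M\widetilde G$. Let $a$ be a new letter, and put
$$X=GM\widetilde G,\qquad E'=\widetilde E\,a\,X\,a,\qquad U'=E'\,P\,a\,P^-.$$
Then $U'$ is admissible and contains no word of $\mathcal K(\widetilde{E'})$. Moreover,
$$Q_y(U')=M\widetilde G\,aPa\,GM.$$

*Proof.* By the maximality of $M$, the longest common prefix of $X$ and $P$ is $GM$. This gives the formula for $Q_y(U')$. Let $K\in\mathcal K(U)$ be the word with core $x$.

*Richness.* Start from the rich word $aPa$ and apply Lemma 4 three times.

1. Reflect rightwards about the last $a$ to add $P^-$.
2. Reflect leftwards about the centre of $aPa$ to add $M\widetilde G$.
3. Reflect leftwards with pivot $K$ to add $\widetilde EaG$.

The last pivot is absent beforehand, because every palindrome created since $U$ has core $a$ or $y$. Thus $U'$ is rich, and every palindrome of $U'$ not in $U$ has core $a$, $y$ or $x$.

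*Overlaps.* The core $x$ occurs once in $X$, so $X$ is overlap-free by (O). So are $\widetilde E$ and $P$. An overlap in $U'$ must therefore contain $a$. By (O), its period is $|X|+1$, $|P|+1$, or their sum.

In the first two cases, the maximal periodic factors are $\widetilde EaXaGM$ and $M\widetilde GaPaP^-$. Each has length at most twice its period. In the third case, $U'$ itself is shorter than twice the period.

*The sets $\mathcal K$.* Let $T\ne x$ be a core in $U$, and let $c$ be the letter preceding $Q_T(U)$ in $aU$. Then
$$c\,Q_T(U)\,c\ \text{ does not occur in }U'. \tag{5}$$
If $c=a$, this holds because $Q_T(U)\ne X,P$. Otherwise it holds because $U$ is admissible and $T\notin\{a,x,y\}$.

If such a core $T$ occurs in $X$, then (F) shows that $Q_T(U)$ and the letter after it lie in $GM$. Consequently, every word of $\mathcal K(\widetilde{E'})=\mathcal K(aXaE)$ is covered by (5). The cores $a$ and $x$ contribute nothing to this set, since their palindromes are prefixes.

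It remains to consider the cores in $U'$.

- Those in $\widetilde E$ contribute $\mathcal K(\widetilde E)$. These words are absent from $U$, and their cores differ from $a,x,y$. So they are absent from $U'$.
- The cores $a$ and $x$ have palindromes $\widetilde EaE$ and $\widetilde EaXaE$, which are prefixes.
- The core $y$ occurs twice. Its first palindrome is maximal, and its second occurrence is too close to the end of $U'$ to be the centre of a longer one.
- Every other core is covered by (5). ∎

### Iterating the lemma

Start with $U_1=0123$, $x_1=1$, $x_2=2$, and $E_1$ empty. At step $n$, apply Lemma 9 to $U_n=G_nM_nR_n$, the core $x_n$, and the prefix $E_n$. Call the new letter $a_n$, and call the core of the fresh reflection $x_{n+2}$. Put $E_{n+1}=E_n'$. Let $U_{n+1}$ be $U_n'$, with part of its final block $\widetilde R_n$ deleted as specified below.

Inductively, $x_{n+1}$ first occurs after $x_n$ in $U_n$, and its palindrome is neither a prefix nor a suffix. So $x_{n+1}$ does not occur in $X_n$, and its palindrome in $U_{n+1}$ is the same one, lying in the first copy of $U_n$ in $P_n$. The hypotheses therefore persist. We have
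$$E_{n+1}=\widetilde E_na_nX_na_n,\quad G_{n+2}=E_{n+2}\widetilde E_na_nG_n,\quad M_{n+2}=M_n\widetilde G_na_nP_na_nG_nM_n. \tag{6}$$
Also, $R_{n+2}$ begins with $R_n$, and $R_{n+1}$ contains $a_n$.

For $n\le5$, delete nothing, and form $P_1,\dots,P_6$ using new letters. For $n\ge6$, the word $U_n'$ ends with $\widetilde R_{n-4}$, which contains $a_{n-5}$. Delete fewer than $|R_{n-4}|$ letters so that $U_{n+1}$ ends with $a_{n-5}$, and take $P_{n+1}=U_{n+1}\widetilde U_{n+1}$. This reflection is fresh, because the only letters doubled so far are $a_1,\dots,a_{n-6}$.

Thus $U_n$ has $2n+2$ cores and, for $n\ge7$, has $n+9$ letters.

### Lengths

Let $f_n,g_n,m_n,u_n$ be the lengths of $E_n,G_n,M_n,U_n$. By (6) and the definition of $U'$,
$$\begin{aligned}
f_{n+1}&\ge f_n+2g_n+m_n, & g_{n+2}&\ge f_{n+2}+f_n+g_n,\\
m_{n+2}&\ge2(g_n+m_n+u_n),\qquad & u_{n+1}&\ge4u_n+f_n+g_n-u_{n-4},
\end{aligned}$$
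where the term $u_{n-4}$ is omitted for $n\le5$.

For $n\ge6$ we have $f_n\ge m_{n-1}\ge u_{n-3}\ge u_{n-4}$. Hence $u_{n+1}\ge4u_n$ for all $n$, and so $u_{n-4}\le u_n/256$.

Let $\lambda=4.26$. For some $\gamma>0$ and all $n\ge2$,
$$(f_n,g_n,m_n,u_n)\ge\gamma\lambda^n(130,145,141,1000)$$
componentwise. Indeed, choose $\gamma$ to cover $n=2,3$, and use induction with the inequalities
$$561\ge130\lambda,\qquad 275\ge15\lambda^2,\qquad 2572\ge141\lambda^2,\qquad 4271\ge1000\lambda.$$

We also need to locate first occurrences. By (6), $G_{r+2}$ begins with $a_rG_rM_r$. So, whenever $3\le r\le n$ and $r\equiv n\pmod2$, the word $U_n$ begins with
$$a_{n-2}a_{n-4}\cdots a_r\,G_rM_r.$$
This prefix has length at most $n+4^{r-n}u_n$. It contains $U_{r-2}$, and hence at least $2r-2$ cores.

Since $4^{-n}u_n$ grows exponentially, the $i$-th core in $U_n$ therefore occurs within a prefix of length $O(2^i4^{-n}u_n)$, with an absolute implied constant. The same estimate bounds the length of its palindrome $Q_T(U_n)$.

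### The seed

Apply Lemma 7 to $B=U_nz\widetilde U_n$, where $z$ is new, with $h=\lceil0.046n\rceil$. The seed has $d=2n+20+h$ letters and order $k=2h+2n+2$. Since $p_j\ge2^{j-1}u_n$,
$$p_j/e_j\ge u_n\quad(j\le2h),\qquad p_j/e_j\ge\gamma'4^{n+h}\quad(2h<j\le k),$$
for an absolute constant $\gamma'>0$.

As $4^{1.046}>4.26$, Theorem 6 applies with $N=\gamma''\cdot4.26^n$ for a small absolute constant $\gamma''>0$. Now $d\le2.046n+21$ and $2.03^{2.046}<4.26$. So $\mathrm{RT}(d)-2=O(2.03^{-d})$ for these values of $d$.

Consecutive such values differ by at most 3, and $\mathrm{RT}$ is nonincreasing. The bound follows for all $d$. ∎

## 8. The lower bound in Theorem 2

We adapt Vesti's bound for square-free rich words [10], with cores in place of letters.

Let $w$ be a finite overlap-free rich word over $d$ letters. The core of a palindromic factor of $w$ occurs only once in that factor. Otherwise, consider the factor from the central occurrence to the next one. It is a palindrome by richness. By symmetry, the same factor also ends at the central occurrence, and the two copies together form an overlap.

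Form $\widehat w$ by inserting a new letter $\hat a$ in the middle of every factor $aa$. It has at most $2d$ letters. It and all its factors have two properties.

- **(P1)** A factor that begins and ends with consecutive occurrences of a letter is a palindrome of odd length whose middle letter occurs only once in it.
- **(P2)** There is no factor $zuzuz$ with $z$ a letter.

Property (P1) follows from richness and the preceding paragraph. A factor violating (P2) would give an overlap in $w$.

Let $\ell_n$ be the supremum of the lengths of words with these properties on at most $n$ letters. Then $\ell_0=0$ and $\ell_1=1$. We claim that
$$\ell_n\le2\ell_{n-1}+\ell_{n-2}+2. \tag{7}$$

Take such a word, and let $a$ be the letter whose first occurrence comes last. If $a$ occurs only once, the length is at most $2\ell_{n-1}+1$.

Otherwise, its first two occurrences bound a factor $avz\widetilde va$, where $z\ne a$ and $v$ contains neither $a$ nor $z$. The letter $z$ also occurs before the first $a$. The palindrome from the previous $z$ to the displayed one contains just one $a$, which must be its middle letter. So the word contains
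$$z\,\widetilde v\,a\,v\,\underline z\,\widetilde v\,a. \tag{8}$$

We show that the underlined $z$ is the last $z$ in the word. Suppose not, and consider the palindrome from it to the next $z$. Its middle letter cannot lie before the second $a$ in (8), since that is the first $a$ in the palindrome. It cannot be that $a$, by (P2). So its middle letter $y$ lies to the right of (8), and by (P1) it does not occur in (8).

By the choice of $a$, the letter $y$ also occurs to the left of (8). Consider the palindrome from the preceding $y$ to this middle $y$. Among its letters in $\{a,z\}$, the first is $z$ and the last is $a$. This is a contradiction.

The word therefore has the form $v_1avzv_2$, where $v_1$ avoids $a$, $v_2$ avoids $z$, and $v$ avoids both. This proves (7).

By induction, $\ell_n+1\le(1+\sqrt2)^n$. Hence $|w|<(1+\sqrt2)^{2d}<6^d$. Every infinite rich word over $d$ letters thus contains an overlap in its prefix of length $6^d$. That overlap has exponent greater than $2+6^{-d}$. This completes the proof of Theorem 2. ∎
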